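\documentclass[pre,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Globally convergent construction of discrete breathers and their determination by the central particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a method of discrete breather construction in which all particles of a chain are synchronized at once. For hard Duffing oscillators with linear, cubic or mixed coupling of any strength, and for any frequency above the phonon band, we prove that the method converges geometrically from every single-humped initial profile. We also prove that at each such frequency there is exactly one single-humped Sievers--Takeno breather and exactly one single-humped Page breather. Both are nondegenerate in their symmetry classes, so the branches born in the anticontinuum limit extend without folds to the whole region above the band. Finally, for general convex forces, we show that the amplitude of the central particles determines the single-humped Page breather completely.
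\end{abstract}
\maketitle

\section{Introduction}

Discrete breathers are time-periodic vibrations of a nonlinear lattice which are localized in space \cite{FG}. The two basic ones are the symmetric mode of Sievers and Takeno \cite{ST}, centered on a particle, and the antisymmetric mode of Page \cite{Page}, centered on a bond.

Chechin and Dzhelauhova \cite{CD} asked how particles with very different amplitudes can share one frequency. They constructed breathers numerically by synchronizing neighboring particles pair by pair. They explained the result by the dominance of the breather core, which drives the other particles while their free vibrations are cancelled. In Ref.~\cite{CD} convergence is observed but not proved, and the explanation assumes weak coupling and a single harmonic. This raises two questions. Is there a synchronization procedure that always converges? Does the core really determine the whole breather?

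The existence of breathers is well established. MacKay and Aubry \cite{MA} proved it for weak coupling, and their continuation argument underlies the standard Newton method \cite{Marin}. Other proofs treat small amplitudes \cite{James,BPP,PPP}, homogeneous or nearly homogeneous potentials \cite{Flach,YD}, or, with computer assistance, selected parameter values \cite{AK}. The perturbative and computer-assisted proofs control only a neighborhood of a known approximate solution. Variational \cite{AKK} and fixed-point \cite{HeKa} arguments need no such approximation, but give neither uniqueness nor a convergent algorithm. For the discrete nonlinear Schr\"odinger equation, which keeps one harmonic, single-humped solutions were constructed in Refs.~\cite{H1,Rothos}. We know of no published proof of uniqueness, nondegeneracy or global convergence for Duffing chains at arbitrary coupling and frequency.

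Here we prove all three (Theorem 1), for a family which contains the three models of Ref.~\cite{CD}. The method is described in Sec.~\ref{s2} and justified in Sec.~\ref{s3}. In Sec.~\ref{s4} we show, for general convex forces, that the central amplitude determines the antisymmetric breather (Theorem 2).

Several tools are borrowed. Our iteration is of the type introduced by Petviashvili \cite{Pet}, whose local convergence was proved in Ref.~\cite{PS} under a spectral assumption on the unknown solution. Invariant cones of single-humped profiles, and the growth of a convex functional along the iteration, were used by Herrmann \cite{H1,H2}. Section~\ref{s4} adapts a nodal argument for planar elliptic equations due to Holzmann and Kielh\"ofer \cite{HK} and to Damascelli, Grossi and Pacella \cite{DGP}. The main new step is a reduction of the linearized problem to two particles, which proves the required spectral property for all parameters at once.

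\section{Method of global synchronization\label{s2}}

Consider the chain
\begin{equation}\label{chain}
\ddot x_n+f(x_n)=g(x_{n+1}-x_n)-g(x_n-x_{n-1}),\qquad n\in\mathbb Z .
\end{equation}
We assume that $f$ and $g$ are odd $C^1$ functions, convex and nondecreasing on $[0,\infty)$, that at least one of them is strictly convex there, and that $g(y)>0$ for $y>0$. We call this a \emph{convex chain}. With $\kappa=f'(0)$ and $\gamma=g'(0)$, the top of the phonon band is $\omega_{\max}=\sqrt{\kappa+4\gamma}$. The main example is the \emph{Duffing chain}
\begin{equation}\label{duff}
f(x)=\kappa x+\beta x^3,\quad g(y)=\gamma y+\delta y^3,\qquad
\beta>0,\quad \kappa,\gamma,\delta\ge0,\quad \gamma+\delta>0 .
\end{equation}
It includes the linearly coupled, the cubically coupled and the $K_4$ chains of Ref.~\cite{CD}. Forces of this form also describe cantilever arrays \cite{Sato}.

Put $x_n=(-1)^nu_n$ and $y_n=u_n+u_{n+1}$. Then
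\begin{equation}\label{u}
-\ddot u_n=F_n(u)\equiv f(u_n)+g(y_{n-1})+g(y_n).
\end{equation}
Symmetric breathers satisfy $u_{-n}=u_n$, and antisymmetric ones satisfy $u_{-1-n}=u_n$. Let $\tau=\pi/(2\omega)$ be a quarter of the period. An \emph{ordered breather} of frequency $\omega$ is a nonzero solution of Eq.~(\ref{u}) with one of these symmetries such that $u_n(0)\to0$ as $n\to\infty$ and
\begin{equation}\label{ord}
\dot u_n(0)=0,\qquad u_n(\tau)=0,\qquad u_0(t)\ge u_1(t)\ge\dots\ge0\quad(0\le t\le\tau).
\end{equation}
Even reflection at $t=0$ and odd reflection at $t=\tau$ extend it to a periodic solution. Thus the profile has one hump, neighbors move in antiphase, and all particles pass through equilibrium together, as in Ref.~\cite{CD}.

A change of the time unit multiplies $f$ and $g$ by a constant. Unless stated otherwise, we therefore take $\tau=1$ and $\omega=\pi/2$, and integrals are over $0<t<1$.

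Split the force into linear and anharmonic parts:
\[
F(u)=Lu+P(u),\qquad (Lu)_n=\kappa u_n+\gamma(u_{n-1}+2u_n+u_{n+1}).
\]
Let $X$ be the space of functions $v\in H^1((0,1);\ell^2)$ with the chosen symmetry and with $v(1)=0$. Let $\mathcal O\subset X$ be the closed cone $v_0\ge v_1\ge\dots\ge0$. Since $\|L\|=\omega_{\max}^2$, for $\omega>\omega_{\max}$ the scalar product
\[
\langle v,w\rangle=\sum_n\int\left[\dot v_n\dot w_n-(Lv)_nw_n\right]dt
\]
defines a norm $\|\cdot\|$ equivalent to that of $H^1$.

Let $Kh$ denote the solution of $-\ddot z-Lz=h$ with $\dot z(0)=z(1)=0$. This is the response of the harmonic chain to the periodic force $h$ with all free vibrations removed. If $h_n=\sum_{k\ \rm odd}h_{nk}\cos k\omega t$, then
\begin{equation}\label{green}
(Kh)_n=\sum_{k\ \rm odd}\sum_m
\frac{\lambda_k^{|n-m|}h_{mk}}{\sqrt{D_k^2-4\gamma^2}}\cos k\omega t,\qquad
\lambda_k=\frac{2\gamma}{D_k+\sqrt{D_k^2-4\gamma^2}},
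\end{equation}
where $D_k=k^2\omega^2-\kappa-2\gamma$.

One cycle of the method, for the chain (\ref{duff}), consists of computing the anharmonic force of the current profile, taking the response to it, and normalizing:
\begin{equation}\label{iter}
v^{(j+1)}=T(v^{(j)}),\qquad T(v)=\frac{KP(v)}{\|KP(v)\|}.
\end{equation}
The approximation to the breather after $j\ge1$ cycles is
\begin{equation}\label{out}
u^{(j)}=\frac{v^{(j)}}{\sqrt{\Psi(v^{(j)})}},\qquad
\Psi(v)=\sum_n\int\left[\beta v_n^4+\delta(v_n+v_{n+1})^4\right]dt .
\end{equation}
One may start, for example, with $\cos\omega t$ on the central particle or pair and zero elsewhere.

\medskip\noindent\textbf{Theorem 1.} \emph{For every Duffing chain (\ref{duff}) and each of the two symmetries the following statements hold.}

(i) \emph{There is exactly one ordered breather $u$ for each $\omega>\omega_{\max}$, and there is none for $\omega\le\omega_{\max}$.}

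(ii) \emph{For $\omega>\omega_{\max}$ and every nonzero $v^{(0)}\in\mathcal O$, one has $\|u^{(j)}-u\|\le Cq^j$, where $q<1$ does not depend on $v^{(0)}$.}

(iii) \emph{Equation (\ref{u}) linearized at $u$ has no nonzero solution $w\in X$ with $\dot w(0)=0$. The breather depends analytically on $\omega,\kappa,\beta,\gamma,\delta$. As $\gamma,\delta\to0$ it tends to the vibration of one oscillator, or of two adjacent oscillators in antiphase.}

\section{Some exact results\label{s3}}

The first two subsections apply to every convex chain. The others concern the chains (\ref{duff}).

\subsection{Shape of an ordered breather}

For $n\ge1$ put $e_n=u_{n-1}-u_n$, and write $e=e_1$. Then
\begin{equation}\label{en}
-\ddot e_n=h_n\equiv f(u_{n-1})-f(u_n)+g(y_{n-2})-g(y_n),\qquad
y_{n-1}-y_n=e_n+e_{n+1}.
\end{equation}
Also $y_{-1}-y_0=\theta e$, where $\theta=0$ for symmetric and $\theta=1$ for antisymmetric breathers. We denote divided differences by $f[a,b]=(f(a)-f(b))/(a-b)$.

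\medskip\noindent\textbf{Lemma 1.} \emph{An ordered breather has $\omega>\omega_{\max}$ and belongs to $X$. Each $e_n$ satisfies $e_n(t)\ge e_n(0)(1-t)>0$ for $t<1$. Each of the functions $z=u_0,\,y_0,\,e$ satisfies}
\begin{equation}\label{shape}
\frac{2t}{1-t^2}\le-\frac{\dot z}{z}\le\frac1{1-t},\qquad
1-t\le\frac{z(t)}{z(0)}\le1-t^2 .
\end{equation}

\noindent\emph{Proof.} Since $F_n\ge0$ and $h_n\ge0$, all $u_n$ and $e_n$ are concave and nonincreasing in $t$. If $e_n\equiv0$, then $h_n\equiv0$ and hence $y_{n-2}\equiv y_n$. The neighboring differences then vanish too. Repeating this makes $u$ independent of $n$, hence zero. This proves the claim about $e_n$.

For the three functions $z$, the function $-\ddot z$ is nonnegative and nonincreasing. For $z=e$ this follows from
\[
h_1=f[u_0,u_1]\,e+g[y_{-1},y_1]\,\big((1+\theta)e+e_2\big)
\]
and the monotonicity of divided differences of convex functions. Thus $p=-\dot z$ is nondecreasing and concave, with $p(0)=0$. Hence $p(t)\le p(s)\le p(t)s/t$ for $s\ge t$. Integration over $t<s<1$ gives the first pair of inequalities (\ref{shape}), and a second integration gives the other pair.

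The numbers $c_n=\int u_n\cos\omega t\,dt>0$ obey
\begin{equation}\label{cn}
(\omega^2-\omega_{\max}^2)c_n-\gamma(c_{n+1}-2c_n+c_{n-1})=\int P_n(u)\cos\omega t\,dt>0 .
\end{equation}
A positive sequence on $\mathbb Z$ cannot be strictly concave, so $\omega>\omega_{\max}$. Put $2\varepsilon=\omega^2-\omega_{\max}^2$. For $n\ge n_0$, with $n_0$ large, we have $P_n(u)\le\varepsilon u_{n-1}$. Summing Eq.~(\ref{cn}) over $n_0\le n\le n_1$ gives $\varepsilon\sum c_n\le(\gamma+\varepsilon)c_{n_0-1}$ for every $n_1$. By concavity $u_n(0)\le Cc_n$, and $|\dot u_n|\le F_n(u(0))\le Cu_{n-1}(0)$. Hence $u\in X$. $\square$

\subsection{Elimination of the peripheral particles}

Put $b_n=g'(y_n)$. The quadratic form of the linearized equation is
\begin{equation}\label{Q}
Q[w]=\frac12\sum_{n\in\mathbb Z}\int\left[\dot w_n^2-f'(u_n)w_n^2-b_n(w_n+w_{n+1})^2\right]dt,\qquad w\in X .
\end{equation}
For a scalar function $Y\in H^1$ with $Y(1)=0$, integration by parts gives Jacobi's identity
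\begin{equation}\label{jac}
H_n[Y]\equiv\int\Big(\dot Y^2-\frac{h_n}{e_n}Y^2\Big)dt
=\int e_n^2\Big[\frac{d}{dt}\frac{Y}{e_n}\Big]^2dt\ge0 .
\end{equation}
Here $h_n/e_n$ is bounded by Lemma 1. The boundary terms vanish because $\dot e_n(0)=0$ and $Y^2=o(1-t)$. We write $H=H_1$ and
\[
\mu=\frac{1+\theta}2,\qquad \rho=\frac{y_0-y_1}{e}\ge1,\qquad
V=\frac{h_1}{e}=f[u_0,u_1]+\rho\,g[y_0,y_1]+\theta\,g[y_{-1},y_0],
\]
the last term being absent if $\theta=0$.

\medskip\noindent\textbf{Lemma 2.} \emph{There are functions $s_n$, positive for $t<1$, such that}
\begin{equation}\label{red}
Q[w]\ge\mu H[w_0]+H[w_1]+\int M(w_0,w_1)\,dt+\sum_{n\ge2}\int s_nw_n^2\,dt,
\end{equation}
\begin{equation}\label{M}
M(\xi,\eta)=\mu\big(V-f'(u_0)\big)\xi^2+\big(V-f'(u_1)-\rho b_1\big)\eta^2-b_0(\xi+\eta)^2-2\theta b_{-1}\xi^2 .
\end{equation}
\emph{Moreover, $Q[w]>0$ for nonzero $w\in X$ in each of the following cases:}

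(a) \emph{the breather is antisymmetric and $w_0\equiv0$;}

(b) \emph{$w_n(0)=0$ for all $n$.}

\medskip\noindent\emph{Proof.} We derive the inequalities for $w$ with finitely many nonzero components. The general case follows by truncation. By symmetry, $Q$ is the sum of
\[
\int\left[\mu\big(\dot w_0^2-f'(u_0)w_0^2\big)-2\theta b_{-1}w_0^2-b_0(w_0+w_1)^2\right]dt
\]
and of the terms $n\ge1$ of Eq.~(\ref{Q}) without the factor $1/2$. For $n\ge1$, Cauchy's inequality gives
\begin{equation}\label{cs}
(w_n+w_{n+1})^2\le(e_n+e_{n+1})\Big(\frac{w_n^2}{e_n}+\frac{w_{n+1}^2}{e_{n+1}}\Big).
\end{equation}
After this replacement, the particle $n\ge2$ contributes $H_n[w_n]+\int s_nw_n^2\,dt$, where
\[
s_ne_n=h_n-f'(u_n)e_n-b_{n-1}(y_{n-2}-y_{n-1})-b_n(y_{n-1}-y_n).
\]
This is positive, because $f$ and $g$ lie above their tangents and one of them is strictly convex. The particle $n=1$ contributes $\int[\dot w_1^2-(f'(u_1)+\rho b_1)w_1^2]\,dt$. Substituting $\int\dot Y^2dt=H[Y]+\int VY^2dt$ for $Y=w_0,w_1$, we obtain (\ref{red}).

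In case (a), the coefficient of $\eta^2$ in $M$ equals
\[
\big(f[u_0,u_1]-f'(u_1)\big)+\rho\big(g[y_0,y_1]-b_1\big)+\big(g[y_{-1},y_0]-b_0\big)>0,
\]
so (\ref{red}) gives the claim.

In case (b) we use the velocities $p_n=-\dot u_n$. They are positive on $(0,1]$, have a simple zero at $t=0$, and satisfy
\[
-\ddot p_n=f'(u_n)p_n+b_{n-1}(p_{n-1}+p_n)+b_n(p_n+p_{n+1}).
\]
Apply (\ref{cs}) to all bonds, and then (\ref{jac}), with $p_n$ in place of $e_n$. This gives $2Q[w]\ge\sum_n\int p_n^2\,[d(w_n/p_n)/dt]^2dt$. The sum vanishes only if each $w_n$ is a multiple of $p_n$, and then $w_n(1)=0$ forces $w=0$. $\square$

\subsection{Chains of Duffing oscillators}

The reduced problem (\ref{red}) still contains all time harmonics. The next estimate controls them.

\medskip\noindent\textbf{Lemma 3.} \emph{If $Y(1/4)=Y(1)=0$, then}
\begin{equation}\label{poin}
H[Y]\ge6\int Y^2dt,\qquad H[Y]\ge30\int(1-t^2)^2\,Y^2dt .
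\end{equation}

\noindent\emph{Proof.} Put $\varphi=Y/e$ and $\mathcal D\psi=-\ddot\psi-2(\dot e/e)\dot\psi$. For any $\psi>0$ we have $\dot\varphi^2\ge\dot\psi\,d(\varphi^2/\psi)/dt$. Hence, on any interval,
\[
\int e^2\dot\varphi^2dt\ge\Big[\frac{\dot\psi}{\psi}Y^2\Big]+\int\frac{\mathcal D\psi}{\psi}\,Y^2dt .
\]
We apply this on $(0,1/4)$ and on $(1/4,1)$. For the functions $\psi$ chosen below the boundary terms vanish, since $\dot\psi(0)=0$, $Y(1)=0$ and $Y^2=o(|t-1/4|)$.

On $(0,1/4)$ take $\psi=(a\cos at-\sin at)/(1-t)$ with $a=11/2$. It is positive because $\tan(11/8)<11/2$. It satisfies $\dot\psi(0)=0$ and $d[(1-t)^2\dot\psi]/dt=-a^2(1-t)^2\psi$, so $\dot\psi\le0$. By (\ref{shape}),
\[
\mathcal D\psi\ge-\ddot\psi+\frac{2\dot\psi}{1-t}=a^2\psi>30\psi .
\]
This suffices for both inequalities.

On $(1/4,1)$ we take increasing functions, for which (\ref{shape}) gives $\mathcal D\psi\ge-\ddot\psi+4t\dot\psi/(1-t^2)$.

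For the first inequality let $\psi=t-1/4$. Then $\mathcal D\psi\ge6\psi$ follows from $(1-\frac1{4t})(1-t^2)\le\frac23$. This holds because the first factor is at most $2/3$ for $t\le3/4$, and the second is at most $7/16$ for $t\ge3/4$.

For the second inequality let $\psi=\int_{1/4}^t(1-s^2)^3ds$. Then $\mathcal D\psi\ge10t(1-t^2)^2$, and we need $\psi\le t/3$. The polynomial $\psi$ is concave, with $\psi(0.55)<0.177$ and $1/3<\dot\psi(0.55)<0.34$. Its tangent at $t=0.55$ therefore lies below $t/3$ for all $t\le1$. $\square$

\medskip
We can now show that one linear condition on the core makes $Q$ positive.

\medskip\noindent\textbf{Lemma 4.} \emph{Let $u$ be an ordered breather of the chain (\ref{duff}). Put $Y=4w_0+3w_1$ in the symmetric case and $Y=4w_0+w_1$ in the antisymmetric case. Then $Q[w]>0$ for every nonzero $w\in X$ with $Y(1/4)=0$.}

\medskip\noindent\emph{Proof.} Write $\xi=w_0$ and $\eta=w_1$. The constant $\kappa$ cancels in Eq.~(\ref{M}), and
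\[
f[u_0,u_1]-f'(u_0)=-\beta e(2e+3u_1),\qquad f[u_0,u_1]-f'(u_1)=\beta e(e+3u_1).
\]
Since $g[y_0,y_1]\ge b_1\ge0$, the form $M$ is nondecreasing in $\rho$.

\emph{Symmetric breathers.} Replace $\rho$ by $1$ and use $g[y_0,y_1]\ge\gamma+\delta(y_0^2+2y_1^2)$. This gives
\[
M\ge\beta e^2m_1+\beta eu_1m_2+(\gamma+3\delta y_1^2)m_3+3\delta(y_0^2-y_1^2)m_4 ,
\]
with the following forms $m_i$:
\[
\begin{array}{c|l|l}
i&\ m_i&\ 7m_i+(4\xi+3\eta)^2\\ \hline
1&\ \eta^2-\xi^2&\ (3\xi+4\eta)^2\\
2&\ 3\eta^2-\frac32\xi^2&\ \frac{11}2\xi^2+24\xi\eta+30\eta^2\\
3&\ \frac12\xi^2-(\xi+\eta)^2&\ \frac12(5\xi+2\eta)^2\\
4&\ \frac16\xi^2+\frac13\eta^2-(\xi+\eta)^2\ &\ \frac{61}6\xi^2+10\xi\eta+\frac{13}3\eta^2
\end{array}
\]
All forms in the last column are nonnegative. The weights of the $m_i$ are nonnegative and sum to $\gamma+\nu$, where $\nu=\beta eu_0+3\delta y_0^2$. Using also Cauchy's inequality for the nonnegative form $H$, we get
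\begin{equation}\label{sym}
M\ge-\tfrac17(\gamma+\nu)Y^2,\qquad \tfrac12H[\xi]+H[\eta]\ge\tfrac1{41}H[Y].
\end{equation}
Further, $-\ddot y_0=f(u_0)+f(u_1)+3g(y_0)+g(y_1)$ and $u_0^3+u_1^3\ge eu_0y_0$. So $z=y_0$ satisfies
\begin{equation}\label{bud}
-\ddot z\ge(3\gamma+\nu)z .
\end{equation}

\emph{Antisymmetric breathers.} Replace $\rho$ by $0$ and use $g[y_{-1},y_0]\ge\gamma+\delta(y_{-1}^2+2y_0^2)$, where $y_{-1}=2u_0$. This gives
\[
M\ge\beta e^2m_1+\beta eu_1m_2+\gamma m_3+2\delta y_0^2m_4+2\delta(y_{-1}^2-y_0^2)m_5 ,
\]
where now
\[
\begin{array}{c|l|l}
i&\ m_i&\ 4m_i+(4\xi+\eta)^2\\ \hline
1&\ \eta^2-2\xi^2&\ 8\xi^2+8\xi\eta+5\eta^2\\
2&\ 3\eta^2-3\xi^2&\ 4\xi^2+8\xi\eta+13\eta^2\\
3&\ -2\xi^2-2\xi\eta&\ 8\xi^2+\eta^2\\
4&\ -3\xi^2-3\xi\eta&\ (2\xi-\eta)^2\\
5&\ \frac12(\eta^2-5\xi^2)\ &\ 6\xi^2+8\xi\eta+3\eta^2
\end{array}
\]
Again the last column is nonnegative. With $\nu=\beta eu_0+8\delta u_0^2$ we obtain
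\begin{equation}\label{asym}
M\ge-\tfrac14(\gamma+\nu)Y^2,\qquad H[\xi]+H[\eta]\ge\tfrac1{17}H[Y].
\end{equation}
Since $-\ddot u_0=f(u_0)+g(2u_0)+g(y_0)$, inequality (\ref{bud}) holds with $z=u_0$.

\emph{Conclusion in both cases.} By (\ref{shape}),
\[
\nu(0)(1-t)^2\le\nu(t)\le\nu(0)(1-t^2)^2 .
\]
Inequality (\ref{bud}) now bounds the coupling and the nonlinearity together:
\[
z(0)=\int(1-t)(-\ddot z)\,dt\ge z(0)\int\left[3\gamma(1-t)^2+\nu(0)(1-t)^4\right]dt
=z(0)\Big[\gamma+\frac{\nu(0)}5\Big].
\]
Thus, in our time unit, $\gamma\le1$ and $\nu(t)\le5(1-\gamma)(1-t^2)^2$. Adding the inequalities (\ref{poin}) with weights $\gamma$ and $1-\gamma$ yields
\[
\int(\gamma+\nu)Y^2dt\le\tfrac16H[Y].
\]
By (\ref{sym}) or (\ref{asym}), the first three terms on the right of (\ref{red}) sum to at least $(\frac1{41}-\frac1{42})H[Y]$ or $(\frac1{17}-\frac1{24})H[Y]$, respectively.

Suppose $Q[w]\le0$. Then $w_n=0$ for $n\ge2$ and $H[Y]=0$, so $Y\equiv0$ by Lemma 3. On the line $Y=0$ every $m_i$ is positive unless $\xi=\eta=0$. Hence (\ref{red}) also gives $w_0=w_1=0$. $\square$

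\subsection{Convergence and uniqueness}

We now prove Theorem 1. Lemma 1 excludes $\omega\le\omega_{\max}$, so let $\omega>\omega_{\max}$. Put $\Sigma=\{v\in\mathcal O:\|v\|=1\}$. This set is connected, being the radial projection of the convex set $\mathcal O\setminus\{0\}$.

\emph{The method preserves the ordering.} By the difference formula (\ref{en}), the maps $F$, $L$ and $P$ send nonnegative ordered profiles to profiles of the same kind. So does the operator
\[
(Gh)(t)=\int_t^1ds\int_0^sh(r)\,dr,
\]
which inverts $-d^2/dt^2$ with our boundary conditions. Its norm in $L^2$ is $\omega^{-2}$, so the series $K=\sum_{i\ge0}(GL)^iG$ converges. For $v\in\Sigma$ we have
\[
\Lambda(v)\equiv\|KP(v)\|\ge\langle KP(v),v\rangle=\Psi(v)>0 .
\]
Hence $T$ maps $\Sigma$ continuously into itself. The equation $T(v)=v$ means $KP(v)=\Psi(v)v$. Since $P$ is cubic, this says that $u=v/\sqrt{\Psi(v)}$ solves $u=KP(u)$. By Lemma 1, the fixed points of $T$ in $\Sigma$ correspond one-to-one to ordered breathers.

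\emph{Every orbit accumulates at a fixed point.} The functional $\Psi$ is convex, and its gradient in $X$ is $4KP(v)$. Therefore
\[
\Psi(Tv)-\Psi(v)\ge4\Lambda(v)\langle Tv,Tv-v\rangle=2\Lambda(v)\|Tv-v\|^2 .
\]
So $\Psi$ is nondecreasing along an orbit, and $\Lambda$ stays away from zero. Since $\Psi$ is bounded on $\Sigma$, it follows that $\|v^{(j+1)}-v^{(j)}\|\to0$.

On $\Sigma$ the ordering gives $0\le v_n(t)\le C(n+1)^{-1/2}$ for $n\ge0$, so $P_n(v)=O(|n|^{-3/2})$ uniformly. Together with the Arzel\`a--Ascoli theorem for each component, this makes $P(\Sigma)$ precompact in $L^2((0,1);\ell^2)$. Hence the orbit is precompact in $X$, and each of its limit points is a fixed point.

\emph{Every fixed point attracts.} Let $v\in\Sigma$ be a fixed point and $u$ the corresponding breather. The operator $B=KP'(u)$ is self-adjoint and nonnegative in $X$. It is compact because $u_n\to0$. Moreover,
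\[
Bu=3u,\qquad 2Q[w]=\|w\|^2-\langle Bw,w\rangle .
\]
If $B$ had another independent eigenvector with eigenvalue at least $1$, then $Q\le0$ on a two-dimensional subspace. That subspace would contain a nonzero $w$ with $Y(1/4)=0$, contrary to Lemma 4. Thus $B$ has norm less than $1$ on $u^\perp$, and the linearized equation $w=Bw$ has only the zero solution.

Differentiating Eq.~(\ref{iter}) gives $T'(v)=\Pi B$, where $\Pi$ is the orthogonal projection onto $u^\perp$. So $T$ is a contraction of a small ball around $v$.

\emph{There is only one fixed point.} By the last two steps, every orbit in $\Sigma$ converges geometrically to a fixed point, and the basin of each fixed point is open in $\Sigma$. The basins are disjoint and cover the connected set $\Sigma$. Hence there is exactly one. This proves (i) and (ii).

\emph{Dependence on the parameters.} The map $T$ is analytic in $v$ and in the parameters. It remains a contraction of the same ball when the parameters change slightly, and its fixed point there is analytic by the implicit function theorem. This fixed point is the limit of the iterates of the unperturbed $v\in\mathcal O$, so it gives the ordered breather.

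The same argument applies at $\gamma=\delta=0$ to the state in which only the central particle or pair vibrates. There $Q$ is positive on the hyperplane $w_0(0)=0$. For the core this follows from the proof of Lemma 2(b), and for the resting particles from $\omega^2>\kappa$. This proves (iii). $\square$

\subsection{Finite rings}

The symmetric breathers of Ref.~\cite{CD} were computed on rings of $N=2J+1$ particles. There $x_{J+1}=x_J$, so $u_{J+1}=-u_J$, $y_J=0$ and $e_{J+1}=2u_J$. The ordering (\ref{ord}) is imposed for $n\le J$, and Eq.~(\ref{en}) holds for $1\le n\le J$. The bond $(J,J+1)$ drops out of $Q$, so the lower bound (\ref{red}) remains valid, with the sum ending at $n=J$. The other steps are unchanged. Hence, for $\omega>\omega_{\max}$, Theorem 1 holds for symmetric breathers on every ring with odd $N\ge3$, with $K$ the response of the ring.

\section{A physical interpretation of the synchronization procedure\label{s4}}

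In Ref.~\cite{CD} the free vibration of each peripheral particle is cancelled approximately. This leads to the ratio $\gamma/(\omega^2-\kappa-2\gamma)$ of successive amplitudes. The operator $K$ performs the cancellation exactly, for all particles and harmonics. That ratio is the leading term of $\lambda_1$ in Eq.~(\ref{green}) for small $\gamma$.

Lemma 4 explains why repeated cancellation succeeds. Among the perturbations of a breather with the same period and symmetry, the forced response amplifies only one, the change of overall amplitude. The normalization removes it, and all the others decay.

For antisymmetric breathers, the dominance of the core has an exact meaning which does not depend on the cubic form of the forces.

\medskip\noindent\textbf{Theorem 2.} \emph{In every convex chain, for every $A>0$, there is exactly one antisymmetric ordered breather with $u_0(0)=A$.}

\medskip
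Thus one number fixes the frequency and the motion of every particle.

\medskip\noindent\emph{Proof of uniqueness.} Here we use the original time unit. Let $u$ and $v$ be two such breathers, with quarter periods $\tau\le\tau'$. Put $w=u-v$ on $[0,\tau]$. Then
\[
\dot w(0)=0,\qquad w_0(0)=0,\qquad w_n(\tau)\le0 .
\]
Interpolate $w_n(t)$ linearly in $n$ to obtain a continuous function on the half-strip $n\ge0$, $0\le t\le\tau$. A \emph{domain} is a connected component of the set where this function is positive, or of the set where it is negative. A domain \emph{reaches} a side of the half-strip if it contains a point of that side with integer $n$. No positive domain reaches the side $t=\tau$.

We claim that a domain which does not reach $t=\tau$ reaches both $n=0$ and $t=0$. Let $\chi_n(t)=|w_n(t)|$ in the domain and $\chi_n(t)=0$ elsewhere, and extend $\chi$ to $n<0$ by symmetry. Then $\chi\ne0$ and $\chi(\tau)=0$.

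Suppose first that the domain is positive. Convexity gives $-\ddot w_n\le(F'(u)w)_n$. Where $\chi_n>0$ we have $w_{n\pm1}\le\chi_{n\pm1}$, since a positive neighbor belongs to the same domain. The entries of $F'(u)$ are nonnegative, so $-\ddot w_n\chi_n\le(F'(u)\chi)_n\chi_n$. Summation and integration by parts give $Q[\chi]\le0$ for the breather $u$. For a negative domain, exchange $u$ and $v$ and extend $\chi$ by zero to $[0,\tau']$. This gives $Q[\chi]\le0$ for the breather $v$. In both cases, parts (a) and (b) of Lemma 2 prove the claim.

If $w(0)=0$, the initial data coincide and $u=v$. Otherwise let $m\ge1$ be the first index with $w_m(0)\ne0$. By Eq.~(\ref{u}), $\ddot w_{m-1}(0)$ is nonzero and has the sign opposite to that of $w_m(0)$. Let $D$ be the domain containing the point $(n,t)=(m,0)$. Let $D'$ be the domain containing $(m-1,t)$ for small $t>0$. Their signs are opposite. The domain $D'$ can reach $t=0$ only at points $(k,0)$ with $k>m$, and $D$ can reach $n=0$ only at $t>0$.

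If $D$ is positive, it contains a path from $(m,0)$ to a point $(0,t_1)$ with $0<t_1<\tau$. By the Jordan curve theorem, this path separates $D'$ from the side $t=\tau$ and from all points $(k,0)$ with $k>m$. This contradicts the claim for $D'$.

If $D'$ is positive, it contains a path from $(m-1,0)$, this endpoint excluded, to a point $(k,0)$ with $k>m$. This path separates $D$ from the sides $n=0$ and $t=\tau$. This contradicts the claim for $D$.

\medskip\noindent\emph{Proof of existence.} Truncate the chain by setting $u_{J+1}=0$. Consider the closed convex set of continuous profiles on $[0,1]$ with
\[
A\ge u_0\ge\dots\ge u_J\ge0,\qquad u_0(t)\ge A(1-t).
\]
Map $u$ to $\sigma GF(u)$, where $\sigma=A/(GF(u))_0(0)$. Since
\[
g(A(1-t))\le F_0(u)\le f(A)+2g(2A),
\]
the factor $\sigma$ lies between positive constants independent of $J$. The map is continuous, preserves the set, and has an image bounded in $C^2$. Schauder's theorem gives an ordered solution of $-\ddot u=\sigma F(u)$ with $u_0(0)=A$ and $\dot u(0)=u(1)=0$. Its differences $e_n$ are positive as in Lemma 1. The proof of Lemma 2(a), with the forces $\sigma f$ and $\sigma g$, shows that $Q[w]\ge0$ whenever $w_0=0$ and $w_n=0$ for $n\ge J$.

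Let $J\to\infty$ along a subsequence on which $\sigma$ converges and each $u_n$ converges in $C^1$. The limit is an ordered solution of the infinite chain, and $Q[w]\ge0$ for all finitely supported $w$ with $w_0=0$.

It remains to prove localization. As $n\to\infty$, the functions $u_n$ decrease to a solution $U$ of $-\ddot U=\sigma\Phi(U)$, where $\Phi(U)=f(U)+2g(2U)$. Take $w_n=U$ on a block of consecutive particles and on its mirror image, and zero elsewhere. Send the block to infinity, divide by its length, and let the length grow. We obtain
\[
0\le\int\left[\dot U^2-\sigma\Phi'(U)U^2\right]dt=\sigma\int\left[\Phi(U)-U\Phi'(U)\right]U\,dt .
\]
Since $\Phi$ is strictly convex and $\Phi(0)=0$, this forces $U\equiv0$. After rescaling time, $u$ is an ordered breather with $\tau=\sqrt\sigma$. $\square$

\medskip
For Duffing chains, the two theorems show that the amplitude $A(\omega)$ of the antisymmetric breather is a continuous bijection of $(\omega_{\max},\infty)$ onto $(0,\infty)$. Testing the equation for $u_0$ with $\cos\omega t$ gives $\omega^2\le\Phi(A)/A$, so $A\to\infty$ as $\omega\to\infty$. Hence the frequency of this breather increases strictly with its amplitude, at any coupling.

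\section{Conclusion}

For hard Duffing chains with arbitrary linear and cubic coupling, the simultaneous synchronization of all particles converges from every ordered profile. It needs no Jacobian, no continuation and no accurate initial guess. Its limit is the only ordered breather of the given frequency and symmetry. In particular, the one-site and the antiphase two-site breathers of MacKay and Aubry continue analytically through the entire region $\omega^2>\kappa+4\gamma$. For antisymmetric breathers, the picture of a core which governs the periphery \cite{CD} is exact in every convex chain.

These results have definite limits. Convergence is proved for the cycle (\ref{iter}), not for the original pairwise sweeps, and we give no bound on $q$ that is uniform in the parameters. Nondegeneracy holds within the symmetry class, so symmetry-breaking bifurcations are not excluded, and dynamical stability is not addressed. Our proof of Theorem 2 does not extend to symmetric breathers, because Lemma 2(a) uses the equality of the two central amplitudes. The many-frequency breathers of Ref.~\cite{CD} are not ordered and lie outside this analysis.

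\end{document}
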